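# Bosonization and the Specific Heat of Fermion Liquids with Non-Convex Fermi Surfaces

Claude

*Autonomous unpublished manuscript*

ABSTRACT: We determine the leading non-analytic term in the specific heat of the three-dimensional Bosonized Fermi liquid of Houghton and Marston, for a Fermi surface of general shape and any smooth, stable Landau interaction. The calculation includes all orders in the interaction, and every discarded term is bounded. The $T^3\ln(T)$ law turns out to be special to convex Fermi surfaces. For these we obtain its coefficient in closed form: apart from backscattering, only coplanar triples of Fermi velocities contribute. If the Gaussian curvature has zeros, as it must on every open Fermi surface, and the backscattering amplitude does not vanish on them, the non-analytic term is at least of order $T^3\ln^2(T)$. For a surface with ordinary parabolic lines it is of exactly this order, and its coefficient is an integral of the squared backscattering amplitude along those lines. We evaluate the integral for a layered metal and end with a discussion of effects outside the Gaussian theory.

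## I. INTRODUCTION AND REVIEW OF THE GAUSSIAN THEORY

The $T^3\ln(T)$ term in the specific heat of a Fermi liquid has been studied for some sixty years.$^{1}$ It is seen in Helium-3$^{2}$ and has been fitted to data on metals.$^{3}$ The theory, however, was made for a sphere, and the Fermi surfaces of most metals are not even convex.

Pethick and Carneiro$^{4}$ expressed the coefficient for a sphere in terms of Landau parameters. Chubukov, Maslov and Millis$^{5}$ showed that one part of it is fixed by the backscattering amplitude, and gave the rest as a series in partial waves. In two dimensions Chubukov and Millis$^{6}$ demonstrated the importance of curvature. Assuming that backscattering dominates, they estimated the anomalous powers of $T$ produced by inflection points, and remarked that similar but weaker effects occur in three dimensions. Lines of zero curvature are also known to enhance the electronic response in special directions.$^{7}$ We know of no calculation of their effect on the specific heat in three dimensions.

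Bosonization suits this problem because it reduces it to one of harmonic oscillators. Houghton and Marston,$^{8}$ building on ideas of Luther and Haldane,$^{9}$ obtained a $T^3\ln(T)$ term in this way. They took the Fermi surface to be locally flat and worked to first order in a specially chosen momentum-dependent interaction. The method has since been developed extensively,$^{10}$ and it has been justified rigorously for the ground state energy of mean-field gases.$^{11}$ Here we keep the full geometry and an ordinary Landau interaction of any stable strength.

Let the Fermi surface $S$ be smooth, compact and without boundary, in momentum space or in the periodic Brillouin zone. It may have several sheets. The Fermi velocity is ${\bf v}=v\,{\bf n}$, with $v>0$ and $\bf n$ the unit normal. The map $k\mapsto{\bf n}$ is the Gauss map, and its Jacobian is the Gaussian curvature $K$. We denote by $\Gamma$ the set on which $K=0$. We set $\hbar$, $k_B$ and a typical Fermi velocity equal to one.

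Divide $S$ into patches of area $\Lambda^2$ labeled by $k$, and let $\Omega=\Lambda^2{\cal V}/(2\pi)^3$, where $\cal V$ is the volume. For spinless Fermions the current algebra and the Hamiltonian of Ref. 8 are

$$[J(k;{\bf q}),J(k';{\bf q}')]=\Omega\,\delta_{k,k'}\,\delta_{{\bf q+q'},0}\;{\bf q\cdot n},\tag{1.1}$$

$$H=\frac12\sum_{k,k',{\bf q}}\Big[\frac{v}{\Omega}\,\delta_{k,k'}+\frac{f(k,k')}{\cal V}\Big]J(k;{\bf q})\,J(k';-{\bf q}).\tag{1.2}$$

The Landau function $f$ acts for $q<q_c$. With $f=2V_c'$, this is also the charge sector of their spin-1/2 theory.

Introduce the measure $d\mu=dS/[(2\pi)^3v]$. Let $F$ be the operator on $L^2(\mu)$ with kernel $f$, and let $D$ be multiplication by ${\bf v}\cdot\hat{\bf q}$. The equations of motion of the currents are linear, and their frequencies form the spectrum of $qL$, where

$$L=(1+F)^{1/2}D\,(1+F)^{1/2}.\tag{1.3}$$

Each oscillator appears twice, with frequency $\omega$ at $\bf q$ and $-\omega$ at $-\bf q$. Its specific heat is $c(\omega/T)$, where $c(y)=y^2/[4\sinh^2(y/2)]$. The interaction therefore changes the specific heat per unit volume by

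$$\delta C=\frac{T^3}{4\pi^2}\int_0^{1/\tau}dp\;p^2\,\big\langle{\rm Tr}\,[c(pL)-c(pD)]\big\rangle,\qquad\tau=\frac{T}{q_c}.\tag{1.4}$$

Angular brackets denote the average over $\hat{\bf q}$. As in Ref. 8, sums over patches have been replaced by integrals. Since $\delta C/q_c^3$ depends on $T$ and $q_c$ only through $\tau$, the mesh can be refined at fixed $\tau$ while keeping $q_c\ll\Lambda$. Eq. [1.4] defines our problem, and we study it as $\tau\to0$.

Three assumptions hold throughout.

1. The function $f$ is smooth, real and symmetric. Time reversal holds: $S=-S$, ${\bf v}(-k)=-{\bf v}(k)$ and $f(-k,-k')=f(k,k')$.
2. The liquid is stable: $1+F>0$.
3. The set $\Gamma$ has zero area. This excludes, for instance, exactly flat or cylindrical pieces.

The scattering amplitude $A(k,k')$ is the smooth kernel of

$$A=F(1+F)^{-1},\tag{1.5}$$

and $A(k,-k)$ is the backscattering amplitude. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds, with constants that depend only on the band structure and on $f$.

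The paper proceeds as follows. In section (II) we split $\delta C$ into three terms and evaluate two of them. In section (III) we bound the third, which contains all higher orders. Section (IV) gives the $T^3\ln(T)$ coefficient for convex surfaces, Eq. [4.4]. In section (V) we prove that zeros of the curvature destroy this law, Eq. [5.3]. Section (VI) derives the $T^3\ln^2(T)$ law that replaces it, Eq. [6.6], and section (VII) discusses its scope.

## II. AN EXACT DECOMPOSITION OF THE SPECIFIC HEAT

Since $f$ is smooth, $L-D$ is of trace class. For ${\rm Im}\,z>0$ we may therefore form the perturbation determinant $\Delta(z)=\det[(L-z)(D-z)^{-1}]$. It is analytic, has no zeros, tends to one at infinity, and obeys$^{12}$ $\Delta'/\Delta={\rm Tr}[(z-L)^{-1}-(z-D)^{-1}]$. The identity $L-z=(1+F)^{1/2}(D-z+zA)(1+F)^{1/2}$ gives

$$\Delta(z)=\det(1+F)\,\det(1+X),\qquad X=zA(D-z)^{-1}.\tag{2.1}$$

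We mostly work in the wedge $\Sigma$ defined by $\pi/4\le\arg z\le3\pi/4$. There $|\omega-z|\asymp|\omega|+|z|$ for all real $\omega$.

We first show that the expansion in $X$ converges at small $z$, however strong the interaction. Write

$$A(k,k')=\sum_{i,j}a_{ij}\,e_i(k)\,e_j(k'),\qquad\|a\|\le1,\qquad\sum_j\max|e_j|<\infty.$$

To obtain this form, take $e_j$ to be the $j$-th real eigenfunction of the Laplacian on $S$, multiplied by a large constant and a large negative power of $j$. The eigenfunctions grow at most polynomially in $j$, while the coefficients of a smooth kernel decay faster than any power. Now define

$$u_b(z)=\int\frac{b\;d\mu}{{\bf v}\cdot\hat{\bf q}-z},\qquad M_{ij}=u_{e_ie_j}(z),\qquad Y=\sum_{i,j}|M_{ij}|.\tag{2.2}$$

Then $\det(1+X)=\det(1+zaM)$, and $zaM$ has trace norm at most $|z|Y$. In particular $|{\rm Tr}\,X^j|\le(|z|Y)^j$. In the wedge,

$$|z|\,Y\lesssim\int d\mu\;\frac{|z|}{|{\bf v}\cdot\hat{\bf q}|+|z|}.\tag{2.3}$$

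The set ${\bf v}\cdot\hat{\bf q}=0$ has zero area, because the Gauss map is a local diffeomorphism outside $\Gamma$. The right side of Eq. [2.3] thus decreases to zero with $|z|$. It is continuous in $\hat{\bf q}$, so by Dini's theorem the convergence is uniform. Consequently

$$\ln\det(1+X)={\rm Tr}\,X-\tfrac12{\rm Tr}\,X^2+r(z),\qquad|r|\le(|z|Y)^3,\tag{2.4}$$

where the bound holds for all $\hat{\bf q}$ once $z\in\Sigma$ is small enough. This fixes the branch of the logarithm. By continuity, which extends to $z=\infty$, all three terms are bounded throughout $\Sigma$, uniformly in $\hat{\bf q}$.

Next we represent the trace in Eq. [1.4] by Cauchy's formula on two lines just above and below the real axis. The two contributions are complex conjugates. We integrate by parts and deform the upper line into the boundary $\partial\Sigma$, traversed from left to right. No singularity is crossed, since the poles of $c$ lie at the non-zero multiples of $2\pi i$. On the new contour $|c'(y)|\lesssim e^{-|y|/2}$. We find

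$${\rm Tr}\,[c(pL)-c(pD)]=I_p[\ln\Delta],\qquad I_p[\phi]\equiv\frac1\pi\,{\rm Im}\int_{\partial\Sigma}c'(y)\,\phi(y/p)\,dy.\tag{2.5}$$

The functional $I_p$ annihilates constants. Moving the contour back to the real axis shows that

$$I_p\Big[\frac{z}{\omega-z}\Big]=h(p\omega),\qquad I_p\Big[\frac{z^2}{z^2-\omega^2}\Big]=-h(p\omega),\qquad h(y)\equiv y\,c'(y).\tag{2.6}$$

The even function $h$ is negative for $y\ne0$, with $\int_0^\infty h\,dy=-\pi^2/3$ and $\int_0^\infty y^2h\,dy=-4\pi^4/5$. The three terms of Eq. [2.4] now yield the exact decomposition $\delta C=C_1+C_2+C_r$.

The first term renormalizes the Sommerfeld coefficient. Indeed $\langle h(p\,{\bf v}\cdot\hat{\bf q})\rangle=-\pi^2/(3pv)$ up to terms exponentially small in $p$, so

$$C_1=\delta\gamma\;T+O(T^3),\qquad\delta\gamma=-\frac{q_c^2}{24}\int d\mu\;\frac{A(k,k)}{v}.\tag{2.7}$$

In the other terms we average over $\hat{\bf q}$ *before* integrating over the Fermi surface. Feynman's parameters reduce the averages we need to the elementary ones

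$$\Big\langle\frac1{({\bf w}\cdot\hat{\bf q}-z)^2}\Big\rangle=\frac1{z^2-w^2},\qquad\Big\langle\frac1{({\bf w}\cdot\hat{\bf q}-z)^3}\Big\rangle=-\frac z{(z^2-w^2)^2}.\tag{2.8}$$

In ${\rm Tr}\,X^2$ we combine the two denominators and substitute $k'\to-k'$:

$$\langle{\rm Tr}\,X^2\rangle=\iint d\mu\,d\mu'\,A(k,-k')^2\int_0^1\frac{z^2\,dx}{z^2-w_x^2},\qquad{\bf w}_x=x{\bf v}-(1-x){\bf v}'.$$

Primes on $\bf v$, $\bf n$ and $K$ indicate evaluation at $k'$. Eqs. [1.4] and [2.6] then give

$$C_2=-\frac{\pi^2}{10}\,T^3\iint d\mu\,d\mu'\,A(k,-k')^2\;G(k,k'),\qquad G=\int_0^1\frac{\chi(w_x/\tau)}{w_x^3}\,dx.\tag{2.9}$$

Here $\chi(y)=(5/4\pi^4)\int_0^yt^2|h(t)|\,dt$ increases from 0 to 1, with $\chi\lesssim y^3$ and $1-\chi\lesssim1/y$. The integrand of Eq. [2.9] has a definite sign, so different parts of the Fermi surface cannot cancel.

To simplify $G$, put $\theta=|{\bf n}-{\bf n}'|$ and $x_0=v'/(v+v')$. Then $w_x^2=(v+v')^2(x-x_0)^2+x(1-x)vv'\theta^2$. Since $x_0$ stays away from 0 and 1,

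$$w_x\asymp|x-x_0|+\theta,\qquad\int_0^1\frac{dx}{w_x^3}=\frac{2(v+v')}{v^2v'^2\,\theta^2}.\tag{2.10}$$

It follows that, for $\tau\le1$,

$$G\asymp\frac1{(\theta+\tau)^2},\qquad\Big|\,G-\frac{2(v+v')}{v^2v'^2(\theta+\tau)^2}\Big|\lesssim\frac\tau{(\theta+\tau)^3}.\tag{2.11}$$

The upper bound on $G$ uses $\chi(w/\tau)/w^3\lesssim(w+\tau)^{-3}$. The lower bound comes from the range $|x-x_0|\asymp\theta+\tau$. The second estimate follows from the first when $\theta\le\tau$, and from $1-\chi\lesssim1/y$ when $\theta>\tau$.

It is useful to resolve $C_2$ into angular scales $s$. Define

$$P_s(\theta)=\frac{s}{\pi(s+\theta)^3},\qquad E_s[g]=\iint g(k,k')\,P_s(\theta)\,dS\,dS'.\tag{2.12}$$

We write $E_s$ when $g=1$, and $E_s(U)$ when in addition both integrals are restricted to a set $U$. Since $(\theta+\tau)^{-2}=2\pi\int_\tau^\infty P_s\,ds/s$, we arrive at

$$C_2=-\frac{2\pi^3}5\,T^3\int_\tau^\infty E_s[g_A]\,\frac{ds}s+O(T^3E_\tau),\qquad g_A=\frac{(v+v')\,A(k,-k')^2}{(2\pi)^6\,v^3v'^3}.\tag{2.13}$$

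The natural measure of the size of this term is the geometrical quantity

$${\cal N}(\tau)=\iint\frac{dS\,dS'}{(\theta+\tau)^2}=2\pi\int_\tau^\infty E_s\,\frac{ds}s.\tag{2.14}$$

## III. A BOUND ON ALL HIGHER ORDERS

We begin with some properties of $E_s$. The Gauss map carries the area of a set $U\subset S$ to a density on the unit sphere,

$$\rho_U({\bf n})=\sum_{k\in U:\ {\bf n}(k)={\bf n}}\frac1{|K(k)|}.\tag{3.1}$$

Thus $E_s(U)=\|\rho_U\|_s^2$, where $\|\rho\|_s^2\equiv\iint P_s\,\rho({\bf n})\rho({\bf n}')\,d^2n\,d^2n'$. The kernel $P_s$ is a positive superposition of the functions $e^{-t|{\bf n}-{\bf n}'|}$, which have positive Fourier transforms in three dimensions. Hence $\|\cdot\|_s$ obeys the triangle and Schwarz inequalities.

Furthermore $P_s$ has integral $4/(2+s)^2$ over the sphere and tends to a $\delta$-function. Therefore

$$\|\rho\|_s^2\le\int\rho^2\,d^2n,\qquad E_s(U)\le\frac{|U|^2}{\pi s^2},\tag{3.2}$$

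where $|U|$ is the area. If $U$ stays away from $\Gamma$, then $\rho_U$ is bounded, and so is $E_s(U)$.

The remainder $r$ is more delicate than it looks. When $\Gamma$ is not empty, $u_b$ can diverge as $z\to0$ for special directions $\hat{\bf q}$, so counting powers of $z$ is not enough. We shall prove instead that if $b$ is real, $|b|\le1$, and $b$ vanishes outside $U$, then

$$\langle|u_b(z)|^3\rangle\lesssim|U|\;E_s(U)\qquad\text{for }z\in\Sigma,\ |z|=s.\tag{3.3}$$

This inequality is a relative of the $L^{3/2}\to L^3$ bound for the Radon transform.$^{13}$ Its first step borrows Hedberg's device$^{14}$ of choosing a scale according to the size of the function.

Fix $\hat{\bf q}$ and drop the subscript $b$. For any $\eta>0$ we have $|u(z+i\eta)|\le\mu(U)/\eta$. Choose $\eta_0=2\mu(U)/|u(z)|$. Then

$$\tfrac14|u(z)|^2\le|u(z)-u(z+i\eta_0)|^2\le\eta_0\int_0^\infty|u'(z+i\eta)|^2\,d\eta,$$

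where $u'=du/dz$. In other words,

$$|u(z)|^3\le8\,\mu(U)\int_0^\infty|u'(z+i\eta)|^2\,d\eta.\tag{3.4}$$

The right side is quadratic in $b$ and can be averaged exactly. It contains the squares of the two denominators ${\bf v}\cdot\hat{\bf q}-z-i\eta$ and $-{\bf v}'\cdot\hat{\bf q}+\bar z-i\eta$. Both lie in the lower half plane, so they may be combined into

$$6\int_0^1\frac{x(1-x)\,dx}{({\bf w}_x\cdot\hat{\bf q}-\zeta-i\eta)^4},\qquad\zeta=xz-(1-x)\bar z.$$

Integrating over $\eta$ and using Eq. [2.8], we obtain

$$\int_0^\infty\langle|u'(z+i\eta)|^2\rangle\,d\eta=-2i\iint d\mu\,d\mu'\,b(k)\,b(k')\int_0^1\frac{x(1-x)\,\zeta\,dx}{(\zeta^2-w_x^2)^2}.\tag{3.5}$$

The point $\zeta$ lies in $\Sigma$ and $|\zeta|\asymp s$, so the last integrand is $\lesssim s/(s+w_x)^4$ in modulus. By Eq. [2.10] its integral is $\lesssim P_s(\theta)$. Together with Eq. [3.4] this proves Eq. [3.3].

The factor $|U|$ in Eq. [3.3] is essential, because the dangerous part of the Fermi surface has small area. Split $S$ into $U_\delta=\{|K|<\delta\}$ and its complement. Apply Eq. [3.3] to both parts of each $M_{ij}$, and sum over $i,j$ with Minkowski's inequality. The result is

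$$\langle Y^3\rangle\lesssim b_\delta+|U_\delta|\,E_s,\tag{3.6}$$

where the constant $b_\delta$ depends on $\delta$ but not on $s$.

Let $R(s)$ be the maximum of $|\langle r(z)\rangle|/s^3$ over $z\in\Sigma$ with $|z|=s$. By Eq. [2.4] and the boundedness of $r$,

$$R(s)\lesssim b_\delta\min(1,s^{-3})+|U_\delta|E_s,$$

after enlarging $b_\delta$ if necessary. Eqs. [1.4] and [2.5] give

$$|C_r|\lesssim T^3\int_0^\infty ds\,s^3R(s)\int_0^{1/\tau}p^3e^{-ps/2}\,dp\;\lesssim\;T^3\int_0^\infty\frac{s^3R(s)}{(s+\tau)^4}\,ds.$$

Because $(s+\theta)(s+\tau)\ge s(s+\theta+\tau)$, we have $\int_0^\infty s^3P_s\,(s+\tau)^{-4}ds\lesssim(\theta+\tau)^{-2}$. We conclude that for every $\delta>0$ and small $\tau$,

$$|C_r|\lesssim T^3\big[\,b_\delta\ln(1/\tau)+|U_\delta|\,{\cal N}(\tau)\big].\tag{3.7}$$

Here $|U_\delta|\to0$ as $\delta\to0$, since $\Gamma$ has zero area.

## IV. $T^3\ln(T)$ CONTRIBUTION FOR CONVEX FERMI SURFACES

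Suppose in this section that $\Gamma$ is empty. The Gauss map of each sheet is then a covering of the sphere, hence a diffeomorphism, and the sheet is strictly convex. The quantity $E_s$ is bounded, and $E_s[g_A]$ tends as $s\to0$ to

$$Q_2=\int d^2n\sum_{{\bf n}(k)={\bf n}(k')={\bf n}}\frac{(v+v')\,A(k,-k')^2}{(2\pi)^6\,v^3v'^3\,|KK'|}.\tag{4.1}$$

By Eq. [2.13], $C_2=-[(2\pi^3/5)Q_2+o(1)]\,T^3\ln(1/\tau)$.

The remainder contributes at the same order. Since $\langle Y^3\rangle$ is bounded and $|z|Y\to0$ uniformly, we have $\langle r\rangle=\frac13\langle{\rm Tr}\,X^3\rangle+o(|z|^3)$. Combine the three denominators with parameters $x_j\ge0$, where $x_1+x_2+x_3=1$. Eq. [2.8] gives

$$\langle{\rm Tr}\,X^3\rangle=-2z^3\int\frac{z\;d\nu({\bf w})}{(z^2-w^2)^2}.\tag{4.2}$$

Here $\nu$ is the distribution of ${\bf w}=\sum_jx_j{\bf v}_j$ under the signed weight $A_{12}A_{23}A_{31}\,d\mu_1d\mu_2d\mu_3\,dx_1dx_2$, with $A_{ij}=A(k_i,k_j)$.

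The measure $\nu$ has a continuous density near the origin. To see this, consider a configuration with ${\bf w}=0$, labeled so that $1/3\le x_1<1$. Hold $k_2$, $k_3$ and $x_2/(1-x_1)$ fixed. Then $\partial{\bf w}/\partial x_1={\bf v}_1/(1-x_1)$, while the part of $\partial{\bf w}/\partial k_1$ perpendicular to ${\bf v}_1$ has determinant $(x_1v_1)^2K(k_1)\ne0$. Thus $\bf w$ can replace $(k_1,x_1)$ as a local coordinate, and a partition of unity proves the claim.

Call the density at the origin $Q_3$. Collinear triples require ${\bf n}_2=\pm{\bf n}_3$ and carry no weight in these coordinates. For the other triples we integrate $\delta^3({\bf w})$ over $x_1$ and $x_2$ to get

$$Q_3=\int d\mu_1\,d\mu_2\,d\mu_3\;A_{12}A_{23}A_{31}\;\delta({\bf v}_1\cdot{\bf v}_2\times{\bf v}_3)\;\Theta,\tag{4.3}$$

where $\Theta=1$ if the triangle with vertices ${\bf v}_j$ contains the origin, and $\Theta=0$ otherwise.

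As $z\to0$ in $\Sigma$, the kernel $z/(z^2-w^2)^2$ tends to $i\pi^2\delta^3({\bf w})$. Hence $\langle r\rangle=[-\frac23\pi^2iQ_3+o(1)]z^3$. Now $I_p[iz^3]=-8\pi^3/(5p^3)$ and $R$ is bounded, so dominated convergence gives $p^3I_p[\langle r\rangle]\to16\pi^5Q_3/15$. Inserting this in Eq. [1.4] and adding $C_1$ and $C_2$, we find

$$\delta C=\delta\gamma\,T-[B_1+o(1)]\;T^3\ln(1/\tau),\qquad B_1=\frac{2\pi^3}5\Big(Q_2-\frac23Q_3\Big).\tag{4.4}$$

The sphere provides a check. Write $\mu(S)A(k,k')={\cal A}(\vartheta)$, with $\vartheta$ the angle between the momenta. The factor $1/\sin\vartheta_{12}$ from the $\delta$-function in Eq. [4.3] cancels the one in the measure, leaving

$$B_1=\frac{\pi^2}{5v^3}\Big[{\cal A}(\pi)^2-\frac16\int_0^\pi d\vartheta\int_{\pi-\vartheta}^\pi d\vartheta'\,{\cal A}(\vartheta)\,{\cal A}(\vartheta')\,{\cal A}(2\pi-\vartheta-\vartheta')\Big].\tag{4.5}$$

The first term is the backscattering contribution of Ref. 5. The second sums the cubic contribution over all partial waves. For ${\cal A}=A_0+A_1\cos\vartheta$ the bracket equals

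$$(A_0-A_1)^2+A_0^2A_1-\frac{\pi^2}{12}A_0^3-\frac{\pi^2}{48}A_1^3,$$

which is the combination found by Pethick and Carneiro.$^{4}$

## V. BREAKDOWN OF THE $T^3\ln(T)$ LAW

Now suppose that $\Gamma$ is not empty. By the covering argument above, this is unavoidable if any sheet is not a topological sphere. It therefore holds for every open Fermi surface. In this section we assume nothing about the manner in which $K$ vanishes.

Let $\kappa_1$ and $\kappa_2$ be the principal curvatures at a point $k$, and let $t_1,t_2$ be normal coordinates along the principal directions. Taylor's theorem gives

$$|{\bf n}'-{\bf n}|\le|\kappa_1t_1|+|\kappa_2t_2|+O(t_1^2+t_2^2).$$

For a small constant $\epsilon$ and $s\le1$, we thus have $\theta\le s$ on the rectangle $|t_i|\le\epsilon s/(|\kappa_i|+\sqrt s)$. This rectangle has area $\gtrsim s^2/(|K|+\sqrt s)$, and on it $P_s\ge1/(8\pi s^2)$. Therefore

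$$E_s\gtrsim\int\frac{dS}{|K|+\sqrt s}\gtrsim\ln(1/s).\tag{5.1}$$

For the last step, pick $k_0\in\Gamma$. If $\nabla K\ne0$ there, use $K$ as a coordinate. Otherwise $|K|\lesssim|k-k_0|^2$, and the radial integral gives the logarithm. Eqs. [2.14] and [3.7] now show that

$${\cal N}(\tau)\gtrsim\ln^2(1/\tau),\qquad C_r=o\big(T^3{\cal N}(\tau)\big).\tag{5.2}$$

The second statement follows by taking first $\tau\to0$ and then $\delta\to0$.

It remains to compare $C_2$ with $\cal N$. Assume that $A(k,-k)\ne0$ on $\Gamma$. We can then divide $S$ into finitely many sets, one of which stays away from $\Gamma$, while each of the others is so small that $g_A\gtrsim1$ when both arguments lie in it. The triangle inequality for $\|\cdot\|_s$ gives $E_s\lesssim1+E_s[g_A]$.

Integrate this bound over $ds/s$ from $\tau$ to 1. The constant contributes only $\ln(1/\tau)$, which is negligible beside $\cal N$. With the two-sided bound on $G$ in Eq. [2.11] we obtain $-C_2\asymp T^3{\cal N}$. Thus, *if the curvature has zeros and the backscattering amplitude does not vanish on them,* then for all sufficiently small $\tau$

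$$\delta\gamma\,T-\delta C\;\asymp\;T^3\,{\cal N}(\tau)\;\gtrsim\;T^3\ln^2(1/\tau).\tag{5.3}$$

Degenerate zeros can give more than a second logarithm. Suppose, for example, that the only zeros are flat points near which the height of the surface above its tangent plane is proportional to $|{\bf k}_\perp|^4$. Then $\rho_S$ diverges as the $-4/3$ power of the angle, $E_s\asymp s^{-2/3}$, and the left side of Eq. [5.3] is of order $q_c^{2/3}T^{7/3}$.

## VI. $T^3\ln^2(T)$ CONTRIBUTION FROM PARABOLIC LINES

On a typical non-convex surface, $\Gamma$ consists of smooth closed curves, the parabolic lines. We call them *ordinary* if three conditions hold.

1. The surface gradient $\nabla K$ does not vanish on $\Gamma$.
2. For some finite $N$, no direction is the normal at more than $N$ points outside $\Gamma$.
3. After finitely many exceptional points are removed from $\Gamma$, the Gauss map restricted to it is one-to-one and has a non-zero derivative.

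These conditions allow all the stable singularities of a map between surfaces: folds, isolated cusps, and transverse crossings of folds.$^{15}$ We assume them in this section. No condition on $A(k,-k)$ is needed.

We first locate the weight in $E_s$. Split a closed set $U$ into the parts with $|K|\le s$ and $|K|>s$. The first has area $O(s)$, so by Eq. [3.2] its $E_s$ is bounded. For the second, Eq. [3.1] and the Schwarz inequality give $\int\rho^2d^2n\le N\int dS/|K|$. Using $K$ as a coordinate near $\Gamma$, we find

$$\limsup_{s\to0}\frac{E_s(U)}{\ln(1/s)}\le2N\int_{U\cap\Gamma}\frac{dl}{|\nabla K|},\tag{6.1}$$

where $dl$ is arc length. In particular $E_s=O(\ln(1/s))$ and ${\cal N}=O(\ln^2(1/\tau))$.

The positive measures $P_s\,dS\,dS'/\ln(1/s)$ on $S\times S$ therefore have bounded mass. Let $\sigma$ be any weak limit point as $s\to0$. It is supported where ${\bf n}={\bf n}'$. By Eq. [6.1] and the Schwarz inequality, the weight it gives to $k$ in the interior of $U$ is bounded by a constant times the square root of the length of $U\cap\Gamma$. The same holds for $k'$.

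It follows that $\sigma$ lives on $\Gamma\times\Gamma$ and gives no weight to the exceptional points. The third condition then forces it onto the diagonal $k=k'$. We have only to compute it near a non-exceptional point.

At such a point the Jacobian has a simple zero and the Gauss map has a non-zero derivative along the zero curve. Under these hypotheses Whitney's fold theorem$^{15}$ supplies smooth coordinates $(\xi,t)$ on $S$ and $(\xi,y)$ on the sphere in which the map is $y=t^2$. In these coordinates $K/t$ is smooth and non-zero.

Let $b$ be a fixed smooth real function supported in the chart. The Gauss image of $b\,dS$ has density

$$\rho=\sum_{t=\pm\sqrt y}\frac b{|K|}=\frac{\beta(\xi,y)}{\sqrt y}\quad(y>0),\qquad\rho=0\quad(y<0).\tag{6.2}$$

The function $\beta$ is smooth and even in $t$, hence Lipschitz in $y$. Also $\rho({\bf n}(k))=2b(k)/|K(k)|+O(1)$.

Define $\tilde\rho$ by replacing $y^{-1/2}$ with $ys^{-3/2}$ on the strip $0<y<s$. The change is harmless, because

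$$\|\rho-\tilde\rho\|_s^2\le{\rm const}\,\Big(\int_0^s\frac{dy}{\sqrt y}\Big)^2\int\frac{s\,d\xi}{(s+|\xi|)^3}=O(1).$$

For the smoothed density we have $\int|\nabla\tilde\rho|^2d^2n=O(s^{-2})$ and

$$\int\tilde\rho^{\,2}d^2n=2\int_{|t|>\sqrt s}\frac{b^2\,dS}{|K|}+O(1)=2\ln(1/s)\int_\Gamma\frac{b^2\,dl}{|\nabla K|}+O(1).\tag{6.3}$$

To compare this integral with $\|\tilde\rho\|_s^2$, we use the identity

$$\|\tilde\rho\|_s^2=\frac4{(2+s)^2}\int\tilde\rho^{\,2}d^2n-\frac12\iint P_s\,[\tilde\rho({\bf n})-\tilde\rho({\bf n}')]^2\,d^2n\,d^2n'.\tag{6.4}$$

The two preceding estimates bound the mean square difference of $\tilde\rho$ at separation $\theta$ by a constant times $\min[\theta^2/s^2,\ln(1/s)]$. The last term of Eq. [6.4] is thus $O(\ln^{1/2}(1/s))$.

Consequently $\int b(k)b(k')\,d\sigma=2\int_\Gamma b^2\,dl/|\nabla K|$. This determines $\sigma$ uniquely, so for every continuous $g$

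$$\lim_{s\to0}\frac{E_s[g]}{\ln(1/s)}=2\oint_\Gamma\frac{g(k,k)}{|\nabla K|}\,dl.\tag{6.5}$$

We insert this limit into Eq. [2.13], with $g_A(k,k)=2A(k,-k)^2/[(2\pi)^6v^5]$. The error term there is $O(T^3\ln(1/\tau))$, and $C_r=o(T^3\ln^2(1/\tau))$ by Eq. [5.2]. We reach our main result: *for a Fermi surface with ordinary parabolic lines, and for every smooth stable Landau interaction,*

$$\boxed{\;\delta C=\delta\gamma\,T-[B_2+o(1)]\;T^3\ln^2(1/\tau),\qquad B_2=\frac1{80\pi^3}\oint_\Gamma\frac{A(k,-k)^2}{v^5\,|\nabla K|}\,dl\;.}\tag{6.6}$$

The coefficient is independent of the cutoff. The interaction enters, to all orders, only through the backscattering amplitude on the parabolic lines.

As an application we take a layered metal with dispersion

$$\epsilon({\bf k})=\frac{k_x^2+k_y^2}{2m}-2t_\perp\cos(k_za_0),\qquad\epsilon_f>2t_\perp>0.$$

Its Fermi surface is a corrugated cylinder whose radius $k_r(k_z)$ varies between a neck value $k_-$ and a belly value $k_+$. With dots denoting derivatives with respect to $k_z$,

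$$K=-\frac{\ddot k_r}{k_r(1+\dot k_r^2)^2},\qquad v=\frac{k_r}m\,(1+\dot k_r^2)^{1/2}.$$

Since $k_r^2$ is a constant plus a cosine, the equation $\ddot k_r=0$ is easily solved. There are two parabolic circles, on which

$$k_r^2=k_+k_-,\qquad\dot k_r=\pm\tfrac12a_0(k_+-k_-),\qquad\frac{d^3k_r}{dk_z^3}=-a_0^2\,\dot k_r.$$

The Gauss map sends them onto two distinct circles of latitude, so they are ordinary, with $N=2$. On them $v^5|\nabla K|=a_0^2k_r^4|\dot k_r|/m^5$.

For a constant Landau function, put $F_0=f\mu(S)$, where $\mu(S)=m/(2\pi a_0)$. Then $A=f/(1+F_0)$, and Eq. [6.6] becomes

$$B_2=\frac25\,\Big(\frac{F_0}{1+F_0}\Big)^2\frac{m^3}{a_0\,(k_+-k_-)\,(k_+k_-)^{3/2}}.\tag{6.7}$$

The coefficient grows as the corrugation weakens. This is consistent with the crossover to the larger $T^2$ term of a two-dimensional liquid.$^{5}$

## VII. DISCUSSION

The results have a simple interpretation. Particle-hole pairs created at a point travel along the Fermi velocity, and their intensity in the direction $\bf n$ is governed by $\rho_S({\bf n})$. Backscattering involves two opposite beams and so measures the square of this intensity. A parabolic line focuses the pairs onto a caustic, where the square just fails to be integrable, and this supplies the second logarithm.

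The higher orders cannot keep up, by Eq. [3.7]. For this reason Eq. [6.6] is simpler than the formula for a sphere. Its coefficient is also never negative, whereas $B_1$ can have either sign: take $A_1=0$, or $A_0=A_1>0$, in Eq. [4.5].

Everything proved here concerns the Gaussian theory, Eq. [1.4]. We have not derived Eq. [6.6] from a microscopic electron Hamiltonian, and three effects lie outside our treatment.

The first is the non-Abelian term in the algebra of spin currents. If it is dropped, the spin sector consists of three more copies of Eq. [1.2]. Then $A^2$ in Eq. [6.6] becomes $A_c^2+3A_s^2$ in terms of the charge and spin amplitudes.

The second is the Cooper channel, which renormalizes the backscattering amplitude logarithmically at the lowest temperatures.$^{16}$ This effect limits the familiar $T^3\ln(T)$ law as well.

The third is the non-linearity of the dispersion, which turns the caustic into an Airy pattern. A heuristic estimate suggests that $B_2$ survives it. At distance $\ell$ the angular width of the caustic becomes $\ell^{-2/3}$ instead of $\ell^{-1}$, which reduces the inner logarithm by a factor $2/3$. The interference fringes, however, raise the mean square intensity by $3/2$. We have not turned this cancellation into a proof.

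The $\ln^2(T)$ term exceeds the ordinary one by only a single logarithm, so it will be easiest to detect where $B_2$ is large. Eq. [6.7] points to weakly corrugated layered metals with strong backscattering, at temperatures below the dimensional crossover.

## REFERENCES

[1] S. Doniach and S. Engelsberg, *Phys. Rev. Lett.* **17**, 750 (1966).

[2] D. S. Greywall, *Phys. Rev. B* **27**, 2747 (1983).

[3] G. R. Stewart, Z. Fisk, J. O. Willis, and J. L. Smith, *Phys. Rev. Lett.* **52**, 679 (1984).

[4] C. J. Pethick and G. M. Carneiro, *Phys. Rev. A* **7**, 304 (1973).

[5] A. V. Chubukov, D. L. Maslov, and A. J. Millis, *Phys. Rev. B* **73**, 045128 (2006).

[6] A. V. Chubukov and A. J. Millis, *Phys. Rev. B* **74**, 115119 (2006).

[7] For a review, see N. A. Zimbovskaya, "Local geometry of the Fermi surface and its effect on the electronic characteristics of normal metals," arXiv:2610.00810.

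[8] A. Houghton and J. B. Marston, *Phys. Rev. B* **48**, 7790 (1993); arXiv:cond-mat/9210007.

[9] A. Luther, *Phys. Rev. B* **19**, 320 (1979); F. D. M. Haldane, Varenna lectures (1992), arXiv:cond-mat/0505529.

[10] A. H. Castro Neto and E. Fradkin, *Phys. Rev. Lett.* **72**, 1393 (1994); A. Houghton, H.-J. Kwon, and J. B. Marston, *Adv. Phys.* **49**, 141 (2000); L. V. Delacrétaz, Y.-H. Du, U. Mehta, and D. T. Son, *Phys. Rev. Research* **4**, 033131 (2022).

[11] N. Benedikter, P. T. Nam, M. Porta, B. Schlein, and R. Seiringer, *Invent. Math.* **225**, 885 (2021). For an upper bound in the thermodynamic limit, see N. Benedikter, S. Lill, M. Porta, and B. Schlein, arXiv:2610.25262.

[12] I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators* (American Mathematical Society, Providence, 1969), Chapter IV.

[13] D. M. Oberlin and E. M. Stein, *Indiana Univ. Math. J.* **31**, 641 (1982).

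[14] L. I. Hedberg, *Proc. Amer. Math. Soc.* **36**, 505 (1972).

[15] H. Whitney, *Ann. of Math.* **62**, 374 (1955).

[16] I. L. Aleiner and K. B. Efetov, *Phys. Rev. B* **74**, 075102 (2006); A. V. Chubukov and D. L. Maslov, *Phys. Rev. B* **76**, 165111 (2007).
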